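\documentclass[12pt]{article}

\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{tikz}
\tikzset{vtx/.style={draw,circle,inner sep=2pt,outer sep=0pt}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{\it Definition}
\newtheorem{algorithm}[theorem]{\it Algorithm}
\newtheorem{example}[theorem]{\it Example}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}
\numberwithin{figure}{section}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}

\begin{document}

\title{A solution to the monotonicity equivalence problem for posets of Class W}
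\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Fill and Machida determined the pairs $(\cA,\cS)$ of finite partially ordered
sets for which every stochastically monotone system of probability measures on
$\cS$ indexed by $\cA$ is realizably monotone, except when $\cS$ belongs to
Class~W. They posed this last case as an open problem, and we solve it.
The answer depends on $\cS$ only through the largest numbers of upper and
lower covers of an element. When one of these numbers is at least three, the
corresponding bound graph of $\cA$ must be chordal and satisfy a Helly
condition of that order. The index poset $\cA$ may be infinite.

\medskip\par\noindent
{\em AMS\/} 2020 {\em subject classifications.\/}
Primary 60E15;
secondary 06A06, 05C05, 05C62.
\end{abstract}

\section{Introduction}

Let $\cS$ be a finite connected partially ordered set (poset) of states, and
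let $\cA$ be a nonempty poset of indices, finite or not. Their ground sets are
denoted by $S$ and $A$. An \emph{up-set} of a poset is a subset which
contains, along with each of its elements, all the larger ones; a
\emph{down-set} is the complement of an up-set. For probability measures $Q$
and $Q'$ on $S$ we write $Q\preceq Q'$ if $Q'$ gives every up-set at least as
much mass as $Q$ does. A system $P=(P_\alpha:\alpha\in\cA)$ of probability
measures on $S$ is \emph{stochastically monotone} if $\alpha\le\beta$ implies
$P_\alpha\preceq P_\beta$. A \emph{realization} of $P$ is a measure $\Lambda$
on the set of monotone (order-preserving) maps $h$ from $\cA$ to $\cS$ such
that
\begin{equation}\label{realization}
  \Lambda(h(\alpha)=x)=P_\alpha(x),
  \quad \alpha\in A,\ x\in S,
\end{equation}
and $P$ is \emph{realizably monotone} if it has a realization. Every
realizably monotone system is stochastically monotone. When the converse is
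also true, \emph{monotonicity equivalence} is said to hold for $(\cA,\cS)$.

Strassen's theorem~\cite{strassen,kko} gives the equivalence when $\cA$ is a
two-element chain. For larger index posets the two notions can differ, and the
difference matters in perfect sampling: the algorithm of Propp and
Wilson~\cite{pw} requires realizable monotonicity, whereas that of
Fill~\cite{fill} requires only stochastic monotonicity. Fill and Machida
divided the state posets into four classes (see Section~\ref{subclass}) and
proved the following, in Theorems~4.2, 5.1 and~6.1 of~\cite{fm2001} and
Theorem~3.1 of~\cite{fm2002}.

\begin{proposition}\label{known}
For a finite connected poset $\cA$, monotonicity equivalence holds
\begin{enumerate}
\renewcommand{\labelenumi}{(\roman{enumi})}
\item for $\cS$ of Class~B if and only if $\cA$ is acyclic;
\item for $\cS$ of Class~Y if and only if $\cA$ is an induced subposet of an
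acyclic poset;
\item for $\cS$ of Class~Z in every case;
\item for $\cS$ of Class~W if $\cA$ is synchronizable
(Remark~\ref{sync.remark}).
\end{enumerate}
\end{proposition}

Only part~(iv) falls short of a characterization. Let $\cM(\cS)$ be the class
of finite connected posets $\cA$ for which the equivalence holds. In
Section~3.2 of~\cite{fm2002} Fill and Machida gave a poset $\cS$ of Class~W
for which $\cM(\cS)$ has a non-synchronizable member, reported that $\cM(\cS)$
varies with $\cS$ within Class~W, and asked for an exact description of
$\cM(\cS)$ for each such $\cS$. Part~(iv) goes back to Machida's
thesis~\cite{thesis}. More recently Machida~\cite{classw} gave a constructive
proof of it, together with one-sided versions and a partial converse. By the
example just mentioned, synchronizability cannot be the answer for a fixed
$\cS$, and to our knowledge the question has remained open.

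We answer it in terms of two numbers. Let $k^+(\cS)$ be the least integer
$k\ge2$ such that no element of $\cS$ has more than $k$ upper covers, and
define $k^-(\cS)$ in the same way with lower covers. In
Section~\ref{chordal.section} we introduce a condition on $\cA$ graded by an
integer $k$, and prove that it is necessary. In Section~\ref{problem.section}
we prove that it is sufficient. Together with
Proposition~\ref{known}(i)--(iii), the result completes the classification of
the pairs of finite connected posets.

\begin{theorem}\label{main}
Let $\cS$ be a poset of Class~W, and let $\cA$ be any poset. Monotonicity
equivalence holds for $(\cA,\cS)$ if and only if $\cA$ is upward
$k^+(\cS)$-synchronizable and downward $k^-(\cS)$-synchronizable
(Definition~\ref{k.sync}). Explicitly, the conditions are:
\begin{enumerate}
\renewcommand{\labelenumi}{(\roman{enumi})}
\item
if $k^+(\cS)\ge3$, the graph on $A$ which joins two elements when they have a
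common upper bound is chordal, and each of its cliques with at most $k^+(\cS)$
elements has an upper bound in $\cA$;
\item
if $k^-(\cS)\ge3$, the same is true with lower bounds and $k^-(\cS)$.
\end{enumerate}
\end{theorem}

The method comes from Machida's work~\cite{ctmc} on a different question, the
monotonicity equivalence for continuous-time Markov processes raised by
Dai~Pra, Louis and Minelli~\cite{pra}. There a system $P$ is allowed to be
padded by a multiple of the identity kernel, and the padded system is written
as a sum of systems on simpler posets, each realized by inverse transforms
(Lemma~3.13 of~\cite{ctmc}). The same paper enlarges the index poset by an
interpolating measure and glues realizations at a common index (Lemmas~2.6
and~3.16). In continuous time the padding is only a change of clock. In our
problem it is not permitted, so it has to be taken out again.

In Section~\ref{legs} we pad by constant maps in place of the identity, and
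find that \emph{every} stochastically monotone system on a tree then has a
realization. The main new step, in Section~\ref{removal}, removes the padding
along a tree decomposition of the index poset. The decompositions it needs are
supplied by an enlargement in Section~\ref{extension}, and the proof is
assembled in Section~\ref{sufficiency}. It does not use
Proposition~\ref{known}, and yields a new proof of part~(iv). In
Section~\ref{classes} we determine all inclusions among the classes $\cM(\cS)$
for $\cS$ of Class~W, and the complexity of recognizing their members.

\subsection{Subclasses of state posets}\label{subclass}

We regard the Hasse diagram of $\cS$ as an undirected graph on $S$, and write
$v\sim w$ when one of $v,w$ covers the other. A finite poset is \emph{acyclic}
if this graph has no cycle. A \emph{branch vertex} is a vertex of degree at
least three. The \emph{dual} of a poset is obtained by reversing its order.
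Monotonicity equivalence is unaffected when $\cA$ and $\cS$ are both replaced
by their duals, and this operation exchanges $k^+(\cS)$ with $k^-(\cS)$.

\begin{figure}[h]
\begin{center}
\begin{tabular}{ccccc}
\begin{tikzpicture}
  \node [vtx] (a) at (0,0) {};
  \node [vtx] (b) at (0,0.8) {};
  \node [vtx] (c) at (-0.7,1.6) {};
  \node [vtx] (d) at (0.7,1.6) {};
  \draw (a) -- (b) (b) -- (c) (b) -- (d);
\end{tikzpicture}
& \hspace{2ex} &
\begin{tikzpicture}
  \node [vtx] (o) at (0,0) {};
  \node [vtx] (a) at (-0.9,1.6) {};
  \node [vtx] (b) at (0,1.6) {};
  \node [vtx] (c) at (0.9,1.6) {};
  \draw (o) -- (a) (o) -- (b) (o) -- (c);
\end{tikzpicture}
& \hspace{2ex} &
\begin{tikzpicture}
  \node [vtx,label=left:$v$] (v) at (0,0) {};
  \node [vtx] (a) at (-0.9,1.6) {};
  \node [vtx] (b) at (0,1.6) {};
  \node [vtx] (m) at (0.8,0.8) {};
  \node [vtx,label=right:$w$] (w) at (1.6,1.6) {};
  \node [vtx] (c) at (1.6,0) {};
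  \node [vtx] (d) at (2.4,0) {};
  \node [vtx] (e) at (3.2,0) {};
  \draw (v) -- (a) (v) -- (b) (v) -- (m) (m) -- (w)
        (w) -- (c) (w) -- (d) (w) -- (e);
\end{tikzpicture}
\\
(i) Y-poset & & (ii) $k^+=3$, $k^-=2$ & & (iii) $k^+=3$, $k^-=4$
\end{tabular}
\caption{A tree outside Class W and two posets of Class W}
\label{state.posets}
\end{center}
\end{figure}

The poset $\cS$ is of \emph{Class~W} if its Hasse diagram is a tree and every
branch vertex is minimal or maximal in $\cS$; see Figure~\ref{state.posets}.
It is of \emph{Class~Z} if the diagram is a path. As in~\cite{classw} we count
Class~Z as a part of Class~W, namely the part with $k^+=k^-=2$. Outside
Class~W, a poset is of \emph{Class~B} if it has a cycle or an induced bowtie
(two incomparable elements below two incomparable elements), and of
\emph{Class~Y} otherwise.

\subsection{Monotonicity for measures on a tree}\label{tree.measures}

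Suppose that the Hasse diagram of $\cS$ is a tree. For $v\sim w$ let $S(v,w)$
be the component containing $w$ after the edge $\{v,w\}$ has been deleted.
Then $S(w,v)$ is the complement of $S(v,w)$, and the sets $S(v,w)$, $w\sim v$,
partition $S\setminus\{v\}$. If $v<w$ then $S(v,w)$ is an up-set, which we
call an \emph{edge up-set}. These sets determine both orders
(cf.~\cite{fm2001,classw}).

\begin{lemma}\label{edge.lemma}
(a) $x\le y$ in $\cS$ if and only if every edge up-set containing $x$
contains $y$.
(b) $Q\preceq Q'$ if and only if $Q(U)\le Q'(U)$ for every edge up-set $U$.
\end{lemma}

\begin{proof}
Both conditions are clearly necessary. If the condition in~(a) holds, the path
from $x$ to $y$ cannot cross an edge downward, and so $x\le y$. For~(b) let
$U$ be any up-set. An edge with $v\notin U$ and $w\in U$ has $v<w$. The
function $1_U-\sum 1_{S(v,w)}$, where the sum is over all such edges, takes
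equal values at the two ends of every edge of the tree. It is therefore
constant, and $Q'(U)-Q(U)$ is the sum of the nonnegative terms
$Q'(S(v,w))-Q(S(v,w))$.
\end{proof}

We also use \eqref{realization} to define realizations for systems of finite
nonnegative measures with a common total mass. Given such a measure $\nu$ on
$S$, we write
\[
  P+\nu=(P_\alpha+\nu:\alpha\in\cA)
\]
and call $\nu$ a \emph{padding}. Constant maps are monotone, so $P+\nu$ is
realizably monotone whenever $P$ is. Realizable monotonicity of $P+\nu$ is our
counterpart of the weak monotonicity of~\cite{ctmc}, which concerns
$(P_\alpha+\theta\delta_\alpha:\alpha\in\cA)$ for $\cA\subseteq\cS$. Here and
below $\delta_x$ is the unit mass at $x$.

\section{A subclass of posets with chordal bound graphs}
\label{chordal.section}

The \emph{upper bound graph} $G^+(\cA)$ has vertex set $A$, and two distinct
elements are adjacent in it if they have a common upper bound in $\cA$
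(McMorris and Zaslavsky~\cite{mz}). In particular, distinct comparable
elements are adjacent. The \emph{lower bound graph} $G^-(\cA)$ is defined
dually. A \emph{clique} is a nonempty set of pairwise adjacent vertices, and a
graph is \emph{chordal} if it has no induced cycle of length four or more.

\begin{definition}\label{k.sync}
For $k\ge3$ we call $\cA$ \emph{upward $k$-synchronizable} if
(a)~$G^+(\cA)$ is chordal, and (b)~every clique of $G^+(\cA)$ with at most $k$
elements has an upper bound in $\cA$. We call $\cA$ \emph{downward
$k$-synchronizable} if its dual is upward $k$-synchronizable. Every poset is
considered to be upward and downward $2$-synchronizable.
\end{definition}

\begin{remark}\label{sync.remark}
Let $\cA$ be finite and connected, and let $M(\alpha)$ be the set of maximal
elements above or equal to $\alpha$. The poset is \emph{synchronizable} in the
sense of~\cite{fm2002} if some tree on the set of maximal elements has every
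$M(\alpha)$ as a subtree, and the dual statement holds for the minimal
elements. (It is also required in~\cite{fm2002} that each edge of the tree lie
in some $M(\alpha)$. This is automatic, since any other edge would split $\cA$
into two parts with no comparable pair between them.) A family of nonempty
subsets of a finite set consists of subtrees of a tree on that set if and only
if its intersection graph is chordal and every pairwise intersecting subfamily
has a common point~\cite{flament,slater}. The intersection graph of the sets
$M(\alpha)$ is $G^+(\cA)$. Hence $\cA$ is synchronizable exactly when it is
upward and downward $k$-synchronizable for every $k$.
\end{remark}

\begin{example}\label{transversal}
Let $H=(H_1,\ldots,H_m)$ be a family of nonempty subsets of $\{1,\ldots,n\}$.
A \emph{transversal} is a set which meets every $H_j$. Assume that the least
size $\tau(H)$ of a transversal is at least three. Let $\cA(H)$ consist of a
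minimum element $0$ and elements $a_1,\ldots,a_n,b_1,\ldots,b_m$, where the
only further relations are $a_i<b_j$ for $i\notin H_j$.

Having a minimum, $\cA(H)$ is downward $k$-synchronizable for every $k$. In
the upper bound graph $\{0,a_1,\ldots,a_n\}$ is a clique because
$\tau(H)\ge3$. The neighbors of $b_j$ are the elements below it, so they form
a clique, and no induced cycle of length four or more passes through $b_j$.
Thus the graph is chordal. A clique has no upper bound exactly when it
contains no $b_j$ and the indices of its elements $a_i$ form a transversal.
It follows that
\begin{equation}\label{tau}
  \mbox{$\cA(H)$ is upward $k$-synchronizable if and only if $k<\tau(H)$.}
\end{equation}
When $m=n\ge3$ and $H_j=\{j\}$ we have $\tau(H)=n$, and we denote the poset by
$\cA_n$ (Figure~\ref{a4}).
\end{example}

\begin{figure}[h]
\begin{center}
\begin{tikzpicture}[xscale=1.6,yscale=1.2]
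  \node [vtx,label=below:$0$] (z) at (2.5,-0.8) {};
  \foreach \i in {1,2,3,4} {
    \node [vtx,label=left:$a_{\i}$] (a\i) at (\i,0) {};
    \node [vtx,label=above:$b_{\i}$] (b\i) at (\i,1.3) {};
    \draw (z) -- (a\i);
  }
  \foreach \i/\j in {1/2,1/3,1/4,2/1,2/3,2/4,3/1,3/2,3/4,4/1,4/2,4/3}
    \draw (a\i) -- (b\j);
\end{tikzpicture}
\caption{The poset $\cA_4$ is upward $k$-synchronizable only for $k\le3$}
\label{a4}
\end{center}
\end{figure}

\subsection{The proof of necessity}\label{necessity}

Each way of violating Definition~\ref{k.sync} produces a system supported by
one element of $\cS$ and its upper covers. The obstruction is a family of
disjoint events with too much total mass, as in the counterexamples
of~\cite{fm2001}.

\begin{lemma}\label{necessity.lemma}
Suppose that an element $o$ of $\cS$ has $k\ge3$ upper covers. If $\cA$ is not
upward $k$-synchronizable, then monotonicity equivalence fails for
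$(\cA,\cS)$.
\end{lemma}

\begin{proof}
Let $s_1,\ldots,s_k$ be the upper covers of $o$; they are pairwise
incomparable. Consider distinct elements $\alpha_1,\ldots,\alpha_n$ of $\cA$,
labels $c_1,\ldots,c_n\in\{1,\ldots,k\}$, and an integer $r\ge1$ such that no
element of $\cA$ is an upper bound for more than $r$ of the $\alpha_j$. Set
\[
  P_\beta(s_i)=\begin{cases}
    1/r & \mbox{if $\beta\ge\alpha_j$ for some $j$ with $c_j=i$;}\\
    0 & \mbox{otherwise,}
  \end{cases}
\]
and put the remaining mass, which is nonnegative, at $o$. Each $P_\beta(s_i)$
is nondecreasing in $\beta$, and an up-set containing $o$ has mass one. Hence
$P$ is stochastically monotone.

Suppose that $\Lambda$ realizes $P$. The event
$E_j=\{h(\alpha_j)=s_{c_j}\}$ has probability $1/r$. Let $\beta\ge\alpha_j$.
Since $h(\beta)\in\{o,s_1,\ldots,s_k\}$ almost surely, $E_j$ is almost surely
contained in $\{h(\beta)=s_{c_j}\}$. The latter event also has probability
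$1/r$, so the two coincide almost surely. Taking for $\beta$ a common upper
bound, we find that for $\alpha_i$ and $\alpha_j$ adjacent in $G^+(\cA)$,
up to null sets,
\begin{equation}\label{events}
  E_i=E_j \mbox{ if $c_i=c_j$,}
  \quad\mbox{and}\quad
  E_i\cap E_j=\varnothing \mbox{ if $c_i\neq c_j$.}
\end{equation}

If Definition~\ref{k.sync}(a) fails, let $\alpha_1,\ldots,\alpha_n$ be an
induced cycle with $n\ge4$. No three of its vertices have a common upper
bound, so we may take $r=2$. Choose $c_1=1$, $c_2=2$ and $c_3=\cdots=c_n=3$.
By \eqref{events} we have $E_3=\cdots=E_n$, and then $E_1,E_2,E_3$ are
pairwise disjoint events of probability $1/2$. This is impossible.

If Definition~\ref{k.sync}(b) fails, let $\alpha_1,\ldots,\alpha_n$ be a
clique with no upper bound, where $3\le n\le k$. Take $r=n-1$ and $c_j=j$. By
\eqref{events} there are $n$ pairwise disjoint events of probability
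$1/(n-1)$, which is again impossible.
\end{proof}

Lemma~\ref{necessity.lemma} and its dual prove the necessity in
Theorem~\ref{main}.

\section{An open problem of Fill and Machida}\label{problem.section}

Throughout this section $\cS$ is of Class~W, and we exclude the trivial case
$|S|=1$. What remains of the problem in~\cite{fm2002} is the following
statement, from which Theorem~\ref{main} will follow by compactness.

\begin{proposition}\label{finite.part}
Suppose that $\cA$ is upward $k^+(\cS)$-synchronizable and downward
$k^-(\cS)$-synchronizable, and that $(P_\alpha:\alpha\in\cA)$ is
stochastically monotone. Then $(P_\alpha:\alpha\in\cF)$ is realizably monotone
for every nonempty finite induced subposet $\cF$ of $\cA$.
\end{proposition}

\subsection{Inverse transforms along legs}\label{legs}

A \emph{leg} of $\cS$ is a path $\pi=(v_0,\ldots,v_n)$, $n\ge1$, in the Hasse
diagram whose inner vertices have degree two and whose ends do not. We fix one
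of the two directions for each leg. Every edge lies on exactly one leg. A
branch vertex $v$ lies on $\deg v$ legs, and any other vertex lies on exactly
one. We define the padding
\begin{equation}\label{padding}
  \nu=\sum_{v:\,\deg v\ge3}(\deg v-1)\,\delta_v=\nu_{\min}+\nu_{\max},
\end{equation}
where $\nu_{\min}$ and $\nu_{\max}$ collect the terms of the minimal and the
maximal branch vertices. That these two parts exhaust $\nu$ is precisely the
assumption of Class~W. The poset of Figure~\ref{state.posets}(iii), for
instance, has six legs, $\nu_{\min}=2\delta_v$ and $\nu_{\max}=3\delta_w$.

On each leg we use the inverse transform for Class~Z (Section~6
of~\cite{fm2001}), and then add up the results.

\begin{lemma}\label{padded}
Let $\cB$ be any poset, and let $P=(P_\beta:\beta\in\cB)$ be a stochastically
monotone system of probability measures on $\cS$. Then $P+\nu$ is realizably
monotone.
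\end{lemma}

\begin{proof}
For a leg $\pi=(v_0,\ldots,v_n)$ and $\omega\in[0,1)$ set
$X^\pi_\beta(\omega)=v_j$, where $j$ is the number of $i\in\{1,\ldots,n\}$
with $\omega<P_\beta(S(v_{i-1},v_i))$. The sets $S(v_{i-1},v_i)$ decrease
with $i$, and so
\begin{equation}\label{threshold}
  X^\pi_\beta(\omega)\in S(v_{i-1},v_i)
  \mbox{ if and only if }
  \omega<P_\beta(S(v_{i-1},v_i)).
\end{equation}
Let $U$ be an edge up-set. If its edge lies on $\pi$, then by
\eqref{threshold} the set $\{\omega:X^\pi_\beta(\omega)\in U\}$ is
$[0,P_\beta(U))$ for all $\beta$, or else $[1-P_\beta(U),1)$ for all $\beta$.
If the edge is not on $\pi$, this set does not depend on $\beta$. In every
case it grows with $\beta$. By Lemma~\ref{edge.lemma}(a) the map
$\beta\mapsto X^\pi_\beta(\omega)$ is monotone for each $\omega$.

Let $\Lambda^\pi$ be the law of this map under Lebesgue measure. For a vertex
$x$ of $\pi$ we obtain from \eqref{threshold}
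\[
  \Lambda^\pi(h(\beta)=x)=1-\sum_{w\in\pi:\,w\sim x}P_\beta(S(x,w)).
\]
If $x$ lies on $N(x)$ legs, then $\Lambda=\sum_\pi\Lambda^\pi$ satisfies
\[
  \Lambda(h(\beta)=x)
  =N(x)-\sum_{w\sim x}P_\beta(S(x,w))
  =N(x)-1+P_\beta(x)
  =P_\beta(x)+\nu(x).
\]
Thus $\Lambda$ realizes $P+\nu$.
\end{proof}

\subsection{Removal of the padding}\label{removal}

Subtracting the constant maps of $\nu$ from a realization of $P+\nu$ gives a
signed measure with the marginals we want. We shall see that its marginals on
suitable sets of indices are nonnegative, and that these can be glued.

\begin{definition}
A \emph{tree decomposition} of a finite poset $\cF$ is a family
$(F_t:t\in T)$ of nonempty subsets of $F$, called \emph{bags}, indexed by the
nodes of a finite tree $T$, such that (a)~for each $\alpha\in F$ the nodes $t$
with $\alpha\in F_t$ form a nonempty subtree, and (b)~each comparable pair
lies in some bag.
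\end{definition}

The next lemma is due to Vorob'ev~\cite{vorobev}. Lemma~3.16 of~\cite{ctmc}
corresponds to two bags which share a single index.

\begin{lemma}\label{glue}
Let $(F_t:t\in T)$ be a tree decomposition of $\cF$, and let $\Lambda_t$ be a
nonnegative measure on $S^{F_t}$ for each $t$. Suppose that for adjacent nodes
$s,t$ the measures $\Lambda_s$ and $\Lambda_t$ have the same marginal on
$F_s\cap F_t$ (the same total mass, if this set is empty). Then some
nonnegative measure on $S^F$ has marginal $\Lambda_t$ on $F_t$ for every $t$.
\end{lemma}

\begin{proof}
We use only property~(a), and argue by induction on $|T|$, the case $|T|=1$
being trivial. Let $t$ be a leaf with neighbor $s$, let $F'$ be the union of
the bags at nodes other than $t$, and let $\Lambda'$ be a measure on $S^{F'}$
with the required marginals on those bags. By~(a), $I=F'\cap F_t$ equals
$F_s\cap F_t$. Hence $\Lambda'$ and $\Lambda_t$ have a common marginal
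$\Lambda_I$ on $I$. The measure
\[
  h\mapsto\frac{\Lambda'(h|_{F'})\,\Lambda_t(h|_{F_t})}{\Lambda_I(h|_I)},
\]
read as zero when the denominator vanishes, has marginals $\Lambda'$ and
$\Lambda_t$.
\end{proof}

\begin{lemma}\label{cancel}
Let $Q=(Q_\beta:\beta\in\cB)$ be a system of nonnegative measures on $\cS$
indexed by a finite poset, and let $\mu$ be a nonnegative measure supported by
the minimal elements of $\cS$. Suppose that $Q+\mu$ is realizably monotone.
If an induced subposet $\cF$ of $\cB$ has a tree decomposition in which every
bag has an upper bound in $\cB$, then $(Q_\alpha:\alpha\in\cF)$ is realizably
monotone. The same holds with maximal elements and lower bounds.
\end{lemma}

\begin{proof}
Let $\Lambda$ realize $Q+\mu$, and write $\bar v$ for a constant map with
value $v$. The signed measure
\[
  \Gamma=\Lambda-\sum_{v\in S}\mu(v)\,\delta_{\bar v}
\]
is supported by monotone maps, and its marginal at $\beta$ is $Q_\beta$. Let
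$\Lambda_t$ be the marginal of $\Gamma$ on the bag $F_t$. It can be negative
only at a constant map $\bar v$ with $\mu(v)>0$. Let $\beta$ be an upper bound
of $F_t$. Since $v$ is minimal, a monotone map with $h(\beta)=v$ is equal to
$v$ on all of $F_t$. Therefore
\[
  \Lambda_t(\bar v)\ge\Lambda(h(\beta)=v)-\mu(v)=Q_\beta(v)\ge0 .
\]
Thus the measures $\Lambda_t$ are nonnegative. They agree on intersections of
bags because they are all marginals of $\Gamma$, and Lemma~\ref{glue} combines
them into a nonnegative measure on $S^F$. Its marginal at $\alpha$ is
$Q_\alpha$. It is supported by monotone maps, since every $\Lambda_t$ is and
every comparable pair lies in a bag. The last assertion follows by duality.
\end{proof}

\subsection{An extension of the index poset}\label{extension}

The bags will come from maximal cliques, by the following result.

\begin{theorem}[Gavril~\cite{gavril}]\label{clique.tree}
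The maximal cliques of a finite chordal graph can be made the nodes of a tree
in such a way that the maximal cliques containing any given vertex form a
subtree.
\end{theorem}

Definition~\ref{k.sync} provides bounds only for small cliques, whereas
Lemma~\ref{cancel} needs them for whole bags. We therefore add new indices,
and must find measures to put on them. The next lemma is a Helly theorem for
the stochastic order. It plays the part that the interpolation theorem in
Section~5 of~\cite{fm2001} plays in~\cite{ctmc}.

\begin{lemma}\label{helly}
Let $\cQ$ be a nonempty finite family of probability measures on $\cS$.
Suppose that every subfamily with at most $k^+(\cS)$ members has an upper
bound for $\preceq$. Then $\cQ$ has an upper bound. The same holds for lower
bounds with $k^-(\cS)$.
\end{lemma}

\begin{proof}
For $v\sim w$ define
\[
  m(v,w)=\begin{cases}
    \max_{Q\in\cQ}Q(S(v,w)) & \mbox{if $v<w$;}\\
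    \min_{Q\in\cQ}Q(S(v,w)) & \mbox{if $v>w$,}
  \end{cases}
\]
so that $m(v,w)+m(w,v)=1$, and set
\[
  R(v)=1-\sum_{w\sim v}m(v,w),\quad v\in S.
\]
A subtree has one more vertex than it has edges. Summing over $S$ and over
$S(v,w)$, we obtain $R(S)=1$ and $R(S(v,w))=1-m(w,v)=m(v,w)$. By
Lemma~\ref{edge.lemma}(b), $R$ is the desired upper bound provided that it is
nonnegative. For this it suffices to find, for each $v$, a probability measure
$Q$ such that
\begin{equation}\label{witness}
  m(v,w)\le Q(S(v,w))\quad\mbox{for all $w\sim v$,}
\end{equation}
since then $R(v)\ge Q(v)\ge0$.

For a lower cover $w$ of $v$, the inequality in \eqref{witness} holds with
every $Q\in\cQ$. So if $v$ has no upper cover we may take any member of $\cQ$,
and if it has one we take a member attaining the maximum for that cover. If
$v$ has two or more upper covers, then it has no lower cover, because $\cS$ is
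of Class~W. Choose a maximizer in $\cQ$ for each of the at most $k^+(\cS)$
upper covers, and let $Q$ be an upper bound of these measures. It satisfies
\eqref{witness}. The assertion on lower bounds is dual.
\end{proof}

Given nonempty subtrees $T_\alpha$ of a finite tree $T$ and a nonempty set $J$
of indices, let $T[J]$ be the smallest subtree that contains $T_\alpha$ for
all $\alpha\in J$. We identify subtrees with their sets of nodes.

\begin{lemma}\label{hull}
Let $C$ be a nonempty finite set of indices, $J_0\subseteq C$ and
$Z\subseteq T[C]$. There is a nonempty set $J$ with
$J_0\subseteq J\subseteq C$ and $Z\subseteq T[J]$ such that
$|J|\le\max\{2,|J_0|+|Z|\}$.
\end{lemma}

\begin{proof}
Choose $J$ minimal among the nonempty sets with $J_0\subseteq J\subseteq C$
and $Z\subseteq T[J]$, and suppose that $|J|\ge3$. By minimality, for each
$\alpha\in J\setminus J_0$ there is a node
$z_\alpha\in Z\setminus T[J\setminus\{\alpha\}]$. For $\alpha\neq\alpha'$ the
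subtrees $T[J\setminus\{\alpha\}]$ and $T[J\setminus\{\alpha'\}]$ intersect,
because $J$ has a third element. Their union is then a subtree containing
$T_\gamma$ for all $\gamma\in J$, and so it contains $Z$. Hence
$z_\alpha\neq z_{\alpha'}$, and $|J\setminus J_0|\le|Z|$.
\end{proof}

For the rest of this subsection let $\cA$, $P$ and $\cF$ be as in
Proposition~\ref{finite.part}, write $k=k^+(\cS)$ and $l=k^-(\cS)$, and assume
that $k\ge3$. The restrictions of $G^\pm(\cA)$ below are induced subgraphs,
so adjacency always refers to bounds in $\cA$.

\begin{algorithm}\label{enlarge}
We enlarge $\cF$ to a finite poset $\cB$ in three steps.
\begin{enumerate}
\renewcommand{\labelenumi}{(\roman{enumi})}
\item
Let $\mathcal{C}$ be the set of maximal cliques of $G^+(\cA)$ restricted to
$F$. Choose a finite set $F'$ with $F\subseteq F'\subseteq A$ which contains
an upper bound for every clique of this restriction with at most $k$ elements.
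\item
If $l\ge3$, then $G^-(\cA)$ restricted to $F'$ is chordal. Arrange its maximal
cliques $D$ in a tree $T$ by Theorem~\ref{clique.tree}, and for $\beta\in F'$
let $T_\beta$ be the subtree $\{D\in T:\beta\in D\}$. If $l=2$, let $T$ and
all the sets $T_\beta$ and $T[J]$ be empty.
\item
Add to $\cF$ a new element $b_D$ for each $D\in T$ and a new element $u_C$ for
each $C\in\mathcal{C}$. For $\alpha\in F$ declare
\[
  b_D<\alpha \mbox{ if $\alpha\in D$;}\qquad
  \alpha<u_C \mbox{ if $\alpha\in C$;}\qquad
  b_D<u_C \mbox{ if $D\in T[C]$.}
\]
\end{enumerate}
\end{algorithm}

Each $C\in\mathcal{C}$ is a down-set of $\cF$. Indeed, if $\alpha'\in F$ and
$\alpha'\le\alpha\in C$, then $\alpha'$ has a common upper bound with each
member of $C$, and it belongs to $C$ by maximality. Dually each $D\in T$ is an
up-set of $F'$, that is,
\begin{equation}\label{nested}
  T_\beta\subseteq T_{\beta'}
  \quad\mbox{whenever $\beta\le\beta'$ in $F'$.}
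\end{equation}
Moreover, $b_D<\alpha<u_C$ implies $D\in T_\alpha\subseteq T[C]$. These three
facts show that the relations of step~(iii), together with those of $\cF$, are
transitive. So $\cB$ is a poset and $\cF$ is an induced subposet of it.

\begin{lemma}\label{bags}
(a) $\cF$ has a tree decomposition in which every bag has an upper bound in
$\cB$.
(b) If $l\ge3$, then $\cB$ has a tree decomposition in which every bag has a
lower bound in $\cB$.
\end{lemma}

\begin{proof}
(a) The restriction of $G^+(\cA)$ to $F$ is chordal, and comparable elements
are adjacent in it. By Theorem~\ref{clique.tree} the members of $\mathcal{C}$
are the bags of a tree decomposition, and $u_C$ is an upper bound of $C$.

(b) For $D\in T$ take the bag $B_D=\{\gamma\in B:\gamma\ge b_D\}$, which has
the lower bound $b_D$. The nodes whose bags contain a given element form
$\{D\}$ for $b_D$, $T_\alpha$ for $\alpha\in F$, and $T[C]$ for $u_C$. All of
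these are nonempty subtrees. If $\gamma\le\gamma'$, then any bag containing
$\gamma$ contains $\gamma'$.
\end{proof}

\begin{lemma}\label{extend}
The system $(P_\alpha:\alpha\in\cF)$ extends to a stochastically monotone
system $\hat P=(\hat P_\gamma:\gamma\in\cB)$ of probability measures.
\end{lemma}

\begin{proof}
Let $D\in T$, so that $l\ge3$. Any $l$ or fewer members of $D$ have a lower
bound $\gamma$ in $\cA$, and then $P_\gamma$ is a lower bound for their
measures. By Lemma~\ref{helly} there is a probability measure $Q_D$ such that
\begin{equation}\label{lower}
  Q_D\preceq P_\beta\quad\mbox{for all $\beta\in D$.}
\end{equation}

Next let $C\in\mathcal{C}$, and consider the family
\[
  \cQ_C=\{P_\alpha:\alpha\in C\}\cup\{Q_D:D\in T[C]\}.
\]
A nonempty subfamily with at most $k$ members is indexed by sets
$J_0\subseteq C$ and $Z\subseteq T[C]$ with $|J_0|+|Z|\le k$. Take $J$ from
Lemma~\ref{hull}, or $J=J_0$ if $l=2$. Then $J$ is a clique with at most $k$
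elements, and by Algorithm~\ref{enlarge}(i) it has an upper bound
$\beta\in F'$. We have $P_\alpha\preceq P_\beta$ for $\alpha\in J_0$. By
\eqref{nested} the subtree $T_\beta$ contains $T[J]$, and hence $Z$. Thus
$\beta\in D$ for every $D\in Z$, and $Q_D\preceq P_\beta$ by \eqref{lower}.
So $P_\beta$ is an upper bound of the subfamily, and Lemma~\ref{helly} gives
an upper bound $R_C$ of $\cQ_C$.

Set $\hat P_\alpha=P_\alpha$ for $\alpha\in F$, $\hat P_{b_D}=Q_D$ and
$\hat P_{u_C}=R_C$. Every relation of Algorithm~\ref{enlarge}(iii) is then
respected.
\end{proof}

\subsection{The proof of sufficiency}\label{sufficiency}

We now pad the extended system and remove the two parts of \eqref{padding} one
after the other.

\begin{proof}[Proof of Proposition~\ref{finite.part}]
Write $k=k^+(\cS)$ and $l=k^-(\cS)$. By duality we may assume that $k\ge l$.
A minimal branch vertex has at least three upper covers, and a maximal one has
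at least three lower covers. If $k=2$, then $\nu=0$ and Lemma~\ref{padded} is
the assertion.

Let $k\ge3$, and take $\cB$ and $\hat P$ from Algorithm~\ref{enlarge} and
Lemma~\ref{extend}. By Lemma~\ref{padded} the system
$\hat P+\nu_{\min}+\nu_{\max}$ is realizably monotone on $\cB$. We claim that
so is $\hat P+\nu_{\min}$. If $l=2$ this holds because $\nu_{\max}=0$. If
$l\ge3$ it follows from the dual form of Lemma~\ref{cancel}, applied with
$Q=\hat P+\nu_{\min}$ and $\mu=\nu_{\max}$ to the decomposition of the whole
of $\cB$ in Lemma~\ref{bags}(b). Finally we apply Lemma~\ref{cancel} with
$Q=\hat P$ and $\mu=\nu_{\min}$ to the decomposition of $\cF$ in
Lemma~\ref{bags}(a), and obtain a realization of $(P_\alpha:\alpha\in\cF)$.
\end{proof}

The passage from finite subposets to an infinite index poset is standard;
it is attributed to Ross in Section~1 of~\cite{fm2001}.

\begin{proof}[Proof of Theorem~\ref{main}]
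Necessity was shown in Section~\ref{necessity}. For sufficiency let $P$ be
stochastically monotone. If $\cA$ is finite, take $\cF=\cA$ in
Proposition~\ref{finite.part}. Otherwise take a realization on each nonempty
finite subset $F$, and regard it as a probability measure $\Lambda_F$ on the
compact space $S^A$ by giving all coordinates outside $F$ a fixed value. The
Radon probability measures on $S^A$ form a weakly compact set, so the net
$(\Lambda_F)$, directed by inclusion, has a cluster point $\Lambda$. Cylinder
sets are both open and closed. Hence $\Lambda$ satisfies \eqref{realization},
and it gives no mass to $\{h:h(\alpha)\not\le h(\beta)\}$ when
$\alpha\le\beta$. A union of open null sets is null for a Radon measure, and
so $\Lambda$ is concentrated on the monotone maps.
\end{proof}

\subsection{A comparison of the classes $\cM(\cS)$}\label{classes}

Theorem~\ref{main} shows exactly how $\cM(\cS)$ varies with $\cS$. Every pair
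$(k,l)$ of integers $k,l\ge2$ occurs as $(k^+(\cS),k^-(\cS))$: take an edge
$v<w$, attach $k-1$ leaves above $v$, and attach $l-1$ leaves below $w$.

\begin{corollary}\label{hierarchy}
Let $\cS$ and $\cS'$ be of Class~W. Then $\cM(\cS)\subseteq\cM(\cS')$ if and
only if $k^+(\cS)\ge k^+(\cS')$ and $k^-(\cS)\ge k^-(\cS')$. The intersection
of all these classes is the class of synchronizable posets, and none of them
is equal to it.
\end{corollary}

\begin{proof}
The conditions of Definition~\ref{k.sync} become stronger as $k$ increases, so
the two inequalities imply the inclusion. If $k^+(\cS)<k^+(\cS')=n$, then by
\eqref{tau} the poset $\cA_n$ belongs to $\cM(\cS)$ but not to $\cM(\cS')$.
The case of $k^-$ is dual. The intersection is identified by
Remark~\ref{sync.remark}, and for $n>k^+(\cS)$ the poset $\cA_n$ is a
non-synchronizable member of $\cM(\cS)$.
\end{proof}

The description of the intersection contains Proposition~\ref{known}(iv), and
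should be compared with the partial converse in~\cite{classw}. Our last result
shows that, unless $\mathrm{P}=\mathrm{NP}$, the Helly condition cannot be
replaced by one that is testable in polynomial time uniformly in $\cS$.

\begin{corollary}\label{complexity}
For each fixed $\cS$ of Class~W, membership in $\cM(\cS)$ can be decided in
polynomial time. If $\cS$ of Class~W is a part of the input, the problem is
coNP-complete, even when $\cS$ is restricted to stars.
\end{corollary}

\begin{proof}
Chordality can be tested in polynomial time~\cite{rtl}, and for fixed $k$
there are $O(|A|^k)$ subsets to examine in Definition~\ref{k.sync}(b). This
proves the first assertion. In general, failure of the equivalence is
certified by an induced cycle or by a small clique without a bound, so the
problem is in coNP.

Deciding whether $\tau(H)\le k$, given a family $H$ of nonempty subsets of
$\{1,\ldots,n\}$ and $k\le n$, is the NP-complete hitting set
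problem~\cite{karp,gj}. Instances with $k\le2$ or $\tau(H)\le2$ can be solved
directly. For any other instance let $\cS$ be the star with one minimal
element and $k$ maximal elements. By \eqref{tau} and Theorem~\ref{main},
$\tau(H)\le k$ if and only if $\cA(H)\notin\cM(\cS)$.
\end{proof}

\end{document}
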